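# Three-Body Confinement-Induced Resonances in Low-Dimensional Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the three-body loss of bosons under strictly harmonic confinement in one- and two-dimensional geometry. Such confinement gives two atoms a single confinement-induced resonance, so the splitting seen in loss experiments has been tied to trap anharmonicity. We show that a third atom removes this restriction. The loss has a singular edge at each of infinitely many transversal thresholds. For narrow Feshbach resonances every edge is accompanied by a trimer peak, and we obtain the line shape in closed form. For a symmetric waveguide and a broad resonance, we prove that a dark trimer reaches threshold within 7% of the two-body resonance. Weak anisotropy generically turns this trimer into an additional loss line. In two dimensions an edge remains at positive scattering length.

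---

Tight optical traps restrict ultracold atoms to a line or a plane, and they also change how the atoms collide. This has made the confinement a tool for tuning interactions in one-dimensional (1D) and two-dimensional (2D) gases [1,2]. The resulting resonances are often located through atom loss. Loss needs at least three atoms, yet the resonances are usually interpreted with two-atom theory. In this Letter we treat the three-atom collision, keeping all transversal modes.

Two atoms of mass $m$ in a symmetric harmonic waveguide have a confinement-induced resonance (CIR) at $a_\perp=Ca$ [1]. Here $a$ is the 3D scattering length, $a_\perp=\sqrt{\hbar/m\omega}$, and $C=1.0326$. Haller *et al.* [3] observed a loss resonance there. It split under transversal anisotropy, was joined by further resonances at strong anisotropy, and survived in 2D at $a>0$. They ascribed the splitting to the oscillator levels $(2,0)$ and $(0,2)$, but harmonic two-body theory gives only one resonance at any anisotropy [4]. A harmonic explanation using initially excited transversal modes was proposed in Ref. [5]. The established explanation is the inelastic CIR, in which anharmonicity couples relative and center-of-mass motion [6–8].

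On the three-body side, confined bosonic trimers are known below the lowest atom-dimer threshold [9–11], and Blume found trimers with axial angular momentum in mass-imbalanced Fermi systems [12]. Mehta, Esry and Greene [13] calculated recombination in 1D. They pointed to the transversally excited exit channels but did not include them. Here we show that these channels produce splitting, additional resonances and a 2D feature without any anharmonicity. We use the zero-range model with width parameter $R^*$ [14], in which small $R^*$ means a broad Feshbach resonance. Our results are the following.

**(i)** For symmetric 1D confinement and every $R^*\ge0$, a trimer with axial angular momentum $\ell$ crosses the three-atom threshold for each $\ell=2,4,\dots$. For $R^*=0$ the crossings are at universal values $a_\perp=C_\ell a$, with $0.96<C_2<1.02$.

**(ii)** For $R^*\gg a_\perp$, the loss spectrum is given by Eq. (12), in 1D at any anisotropy and in 2D. It has a trimer peak next to every threshold (1), exceeding the background by a factor of order $(R^*/a_\perp)^2$.

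**(iii)** Fix the trap, a threshold (1), and a small collision energy $E>0$. For every $R^*>0$ outside a discrete set, the loss has a singular edge at that threshold. Likewise, outside a discrete set of $R^*$, a weak anisotropy $\Delta\omega$ turns the $\ell=2$ trimer into a loss line. Its width is proportional to $\Delta\omega^2$, and its contrast stays finite as $\Delta\omega\to0$.

The mechanism is as follows. A harmonic trap decouples only the center of mass of all three atoms. Recombination can therefore leave the dimer and the third atom in an excited state $n=(n_1,n_2)$ of their relative transversal motion. Parity requires even $n_i$. The channel opens when the dimer binding energy $E_B$ satisfies

$$E+E_B=n_1\hbar\omega_1+n_2\hbar\omega_2 .\tag{1}$$

For symmetric confinement and $R^*=E=0$, the first of these conditions is exactly $a_\perp=Ca$. Within each channel, exchange of an atom attracts the dimer to the third atom, and in 1D and 2D a weak attraction binds [15]. These bound states act as the closed channels of three-body Feshbach resonances.

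We set $\hbar=m=1$ and consider $d=1$ or $2$ free directions. The Jacobi vectors are $\mathbf x=(\mathbf r_1-\mathbf r_2)/\sqrt2$ and $\mathbf y=(\mathbf r_1+\mathbf r_2-2\mathbf r_3)/\sqrt6$. A pair with kinetic energy $\epsilon_c$ has inverse scattering length $1/a+R^*\epsilon_c$. We write

$$\psi=\psi_0+\sum_{\rm pairs}(H_0-E)^{-1}\delta(\mathbf x)f(\mathbf y),$$

where $\psi_0$ is the incident wave and $H_0$ is the noninteracting internal Hamiltonian, measured from its ground state. The contact condition gives the confined Skorniakov–Ter-Martirosian equation [9–11,16],

$$[\Lambda(h-E)-W]f=\sqrt2\,\pi\,\psi_0(0,\mathbf y).\tag{2}$$

Here $h=\sum_in_i\omega_i+k^2/2$ is the energy of the $\mathbf y$ motion. With $u_i=e^{-\omega_it}$,

$$\begin{aligned}\Lambda(\epsilon)&=F(\epsilon)+R^*\Big(\epsilon-\tfrac12\sum_i\omega_i\Big)-\frac1a,\\ F(\epsilon)&=\int_0^\infty\!\frac{dt}{\sqrt{4\pi t^3}}\Big[1-e^{-\epsilon t}\prod_i\sqrt{\frac{2\omega_it}{1-u_i^2}}\,\Big].\end{aligned}\tag{3}$$

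The function $F$ is a negative multiple of the regularized pair Green function at contact. It is increasing and concave for $\epsilon>0$, and ${\rm Im}\,F$ has the sign of ${\rm Im}\,\epsilon$. The single zero of $\Lambda$ is $E_B$.

The exchange term contains the imaginary-time propagator between $(0,\mathbf y)$ and $(\sqrt3\mathbf y'/2,-\mathbf y'/2)$, which factorizes over the directions:

$$W=2\sqrt2\,\pi\int_0^\infty dt\,e^{Et}\prod_{\rm confined}K_t\prod_{\rm free}L_t .\tag{4}$$

Mehler's formula gives

$$K_t(y,y')=\frac{\omega}{\pi(1-u^2)}\exp\Big[-\omega\frac{(1+u^2)(y^2+y'^2)+2uyy'}{2(1-u^2)}\Big],$$

and $L_t$ is its limit for $\omega\to0$. We transform $L_t$ to momentum space, and $K_t$ to oscillator states rephased by $i^n$, with annihilation operator $b$. The Gaussian integrals give

$$\begin{aligned}L_t(k,k')&=\frac{e^{-2t(k^2+k'^2+kk')/3}}{\sqrt3\,\pi},\\ K_t&=\sqrt{\frac{4\omega}{\pi(4-u^2)}}\;e^{Ab^{\dagger2}/2}(-B)^{b^\dagger b}e^{Ab^2/2},\\ A&=\frac{3u^2}{4-u^2},\qquad B=\frac{2u(1-u^2)}{4-u^2}.\end{aligned}\tag{5}$$

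On even states, $K_t$ is positive definite and all its matrix elements are positive. This property is used throughout.

We also need that $W$ is compact relative to $h$ for $E<2\min\omega_i$. For $t<1$, the integrand of Eq. (4) is bounded in 3D momentum space by a constant times $e^{-ct(p^2+p'^2)}$, with $c>0$. Placed between two factors $(1+h)^{-1/2}$, it has Hilbert–Schmidt norm $O(t^{-1/2})$, which is integrable. For $t>1$, the integrand on even states decays exponentially, except for one term in the lowest channel. That term integrates to a multiple of

$$\frac{e^{E-Q}}{Q-E},\qquad Q=\tfrac23(k^2+k'^2+\mathbf k\cdot\mathbf k').$$

It is absent for $\ell\ge2$. Otherwise we treat it below by rotating the momentum contour.

We begin with symmetric 1D confinement, $\omega=1$, and prove (i). Here

$$F(\epsilon)=-\frac{\zeta(\frac12,\frac\epsilon2)}{\sqrt2},\qquad F'(\epsilon)=\frac12\sum_{m\ge0}(\epsilon+2m)^{-3/2}\ge\frac1{2\sqrt\epsilon},$$

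so $F(2)=C$ and $F'(2)=0.46181$. The sector of even angular momentum $\ell$ is spanned by states $|\nu\rangle$ with $\ell+\nu$ and $\nu$ circular quanta. On it $h=\ell+2\nu+k^2/2$ and

$$K_t\otimes K_t=\frac{4}{\pi(4-u^2)}\,e^{AP^\dagger}B^{\ell+2\nu}e^{AP},\qquad P=b_+b_- .$$

A trimer of energy $E$ exists when $1/a$ is an eigenvalue of $F(h-E)+R^*(h-E-1)-W$. For $R^*>0$, compactness shows that the continuum of this operator starts at $h=\ell$, which is the threshold (1).

In the channel $\nu=0$,

$$W(k,k')=\frac{2\sqrt2}{\sqrt3\,\pi}\int_0^\infty dt\,\frac{4B^\ell e^{Et}}{4-u^2}\,e^{-2t(k^2+k'^2+kk')/3}.\tag{6}$$

Take the trial function $e^{-k^2/4s}$ in this channel. As $s\to0$, the diagonal term exceeds its threshold value by $O(s)$, while $\langle W\rangle$ is positive and of order $\sqrt s$. There is therefore an eigenvalue below the continuum. The lowest one is simple, with a positive eigenfunction, by the Perron–Frobenius theorem [17].

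For $\ell=2$ and $E=R^*=0$ the estimate can be made explicit. We have

$$w\equiv W(0,0)=\frac{2\sqrt2}{\sqrt3\,\pi}\Big(8\ln\frac43-\frac94\Big)=0.026747 .$$

In terms of $v=u^2$, the integral (6) is an average with weight $(1-v)^2/(4-v)^3$ on $[0,1]$. The mean of $t$ is below $11/12$, its value for the weight $(1-v)^2$. The trial function gives

$$\langle W\rangle=w\sqrt{8\pi s}\,\big\langle[(1+4st)(1+4st/3)]^{-1/2}\big\rangle .$$

The averaged function is convex and decreasing in $t$. Jensen's inequality and the concavity of $F$ then yield, at $s=0.04$,

$$C_2\le C+\frac{F'(2)s}2-\frac{w\sqrt{8\pi s}}{\sqrt{(1+\frac{11s}3)(1+\frac{11s}9)}}<1.018 .\tag{7}$$

For a lower bound at $E=0$ we use the Schur test: if a symmetric nonnegative kernel obeys $W\varphi\le U\varphi$ pointwise for some $\varphi>0$, then $W\le U$ as an operator. The states $|\sigma)=e^{\sigma P^\dagger}|0\rangle$ satisfy

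$$e^{AP}|\sigma)=(1-A\sigma)^{-\ell-1}\,\big|\sigma/(1-A\sigma)\big).$$

Thus $K_t\otimes K_t$ maps $|\sigma)$ to a multiple of $|\sigma')$, where $\sigma'=A+B^2\sigma/(1-A\sigma)\le u^2$ for $0\le\sigma\le1$. Also, $L_t$ maps $e^{-\tau k^2/2}$ to at most $(2\pi t)^{-1/2}e^{-tk^2/2}$. Let $\eta$ be the state $|1)$, constant in $k$, and put $z=e^{-\tau}$. Componentwise,

$$(K_t\otimes K_t\otimes L_t)\,e^{-\tau h}\eta\le\frac4\pi\,\frac{[2z(1-u^2)]^\ell}{(4-u^2-3u^2z^2)^{\ell+1}}\,\frac{e^{-th}\eta}{\sqrt{2\pi t}} .\tag{8}$$

The prefactor is largest for $\ell=2$. Multiplying it by $1-z^2$ and integrating over $\tau$ gives $(1-u^2)/[\pi(4-u^2)^2]\le(1-u^2)/9\pi$. Integrating over $t$, we find for $\varphi=2\eta/[h(h+2)]$ that $W\varphi\le\frac29[h^{-1/2}-(h+2)^{-1/2}]\eta$. Hence

$$W\le\tfrac19\sqrt{h+1}.\tag{9}$$

The operator $F(h)-W$ is therefore bounded below, and no three-body parameter enters these sectors. The part of $W$ with $t>t_0$ is compact. The remainder obeys Eq. (9) and also a bound that vanishes at bounded $h$ as $t_0\to0$. So the continuum starts at $F(\ell)$ for $R^*=0$ as well, and $C_\ell$ is a discrete eigenvalue with $F(\ell)-\frac19\sqrt{\ell+1}\le C_\ell<F(\ell)$.

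We sharpen this for $\ell=2$. The lowest state is even in $k$, and $W\ge0$ on even functions. With $\Pi$ the projector on $\nu=0$, the Cauchy–Schwarz inequality gives

$$W\le\tfrac32\Pi W\Pi+3(1-\Pi)W(1-\Pi).$$

In the second block $h\ge4$, and Eq. (9) gives $F-3W\ge F(4)-\sqrt5/3>0.99$. In the first block put $\xi=k^2/2$. Since $k^2+k'^2+kk'\ge3k^2/4$ and the weight decreases with $v$,

$$W(k,k')\le w\langle v^{\xi/2}\rangle\le\frac{w}{1+\xi/2}.$$

In addition,

$$F(2+\xi)-C=\sum_{m\ge1}\big[(2m)^{-1/2}-(2m+\xi)^{-1/2}\big]\ge\frac{F'(2)\,\xi}{1+\xi/2}.$$

The Schur test with $\varphi=1/(k^2+p^2)$ and $p=3\pi w/F'(2)$ now gives $\frac32W\le F-C+F'(2)p^2/2$. Therefore

$$C_2\ge C-\frac{9\pi^2w^2}{2F'(2)}>0.963 ,\tag{10}$$

which completes (i). These trimers are dark, because the incoming atoms have $\ell=0$.

We next derive the line shape (ii), for arbitrary trap frequencies. We expand in $\lambda=a_\perp/R^*$ at fixed $E_B$ and take $E\ll\omega_i$. Then $\Lambda(\epsilon)\simeq R^*(\epsilon-E_B)$, apart from the infrared singularities of $F$ and $W$ in the lowest channel. These describe rescattering of atoms in the transversal ground state. They replace $\psi_0$ by the wave function $\Psi$ of the low-dimensional contact model. The long-wavelength part of $f$ is thus

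$$f_0=-\frac{\sqrt2\,\pi\phi_0\Psi}{R^*E_B},\qquad\phi_0^2=\prod_i\sqrt{\omega_i/\pi}.$$

The normalized atom-dimer amplitude is $\chi=[R^*/(\sqrt2\,\pi)]^{1/2}f$. By Eq. (2), it moves in the potential $-W/R^*$ and is driven by $Wf_0$. Both act over distances of order $a_\perp$, with strengths

$$g_{nn'}=\frac{(2\pi)^dW_{nn'}(k_n,0)}{R^*}=\frac{2\sqrt2\,\pi}{R^*}\Big(\frac2{\sqrt3}\Big)^{d}\int_0^\infty dt\,e^{-2tk_n^2/3}\prod_i\langle n_i|K_t|n_i'\rangle .\tag{11}$$

Here $k_n^2/2=E+E_B-\sum_in_i\omega_i$, and we put $k_n=0$ in Eq. (11) for a channel near threshold. Every $g_{nn'}$ is strictly positive and of order $\lambda$. Channel $n$ has the source

$$J_n=-\big(\sqrt2\,\pi/R^*\big)^{1/2}\phi_0\,g_{n0}\Psi(0)/E_B,$$

where $\Psi(0)$ is the value at triple contact (in 2D, at separations of order $a_\perp$).

The Green function of a channel at the origin is $G(k)=i/k$ in 1D and $G(k)=\pi^{-1}\ln(ik_*/k)$ in 2D, with $k_*\sim1/a_\perp$. A source $J$ emits the flux $2|J|^2\,{\rm Im}\,G$. Let channel $n$ be near threshold, with momentum $q$ and $G\equiv G(q)$. Label the other open channels by $j$, and put $\rho_j={\rm Im}\,G(k_j)$. Only $G$ can become large enough to compensate the factor $\lambda$, so only channel $n$ must be summed to all orders:

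$$\chi_n(0)=G\,[J_n+\tilde g\chi_n(0)],\qquad\tilde g=g_{nn}+i\gamma,\qquad\gamma=\sum_j\rho_jg_{jn}^2 .$$

The term $i\gamma$ comes from emission into the channels $j$, whose total sources are $J_j+g_{jn}\chi_n(0)$. Decay back into three atoms is smaller by a further factor $\lambda$.

We write the rate of recombination events per length or area as $\alpha\langle\hat\psi^{\dagger3}\hat\psi^3\rangle$, where $\langle\hat\psi^{\dagger3}\hat\psi^3\rangle=6|\Psi(0)|^2$ for three atoms. Including the three choices of the free atom and the Jacobian $3^{d/2}$ of the center of mass, we obtain

$$\boxed{\;\alpha=\frac{3^{d/2}\sqrt2\,\pi\phi_0^2}{R^*E_B^2}\left[\sum_j\rho_j\Big|g_{j0}+\frac{g_{jn}g_{n0}}{G^{-1}-\tilde g}\Big|^2+\frac{g_{n0}^2\,{\rm Im}\,G}{|1-\tilde gG|^2}\right]}\tag{12}$$

The parameters have relative corrections of order $\lambda$ and $E/\omega_i$. Away from all thresholds only the background $\sum_j\rho_jg_{j0}^2$ remains. For coinciding thresholds, $G$ and $\tilde g$ become matrices, and $g_{nn'}$ is positive definite by Eq. (5).

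As a check, we take $d=3$ without confinement, where $\rho=k/2\pi$ and $E_B=1/aR^*$. For a thermal gas the background then gives $6\alpha=192\sqrt3\,\pi^2(a^7R^*)^{1/2}$, in agreement with Petrov's result [14].

On the closed side, $q=i\kappa$ and $G$ is real. At $G^{-1}=g_{nn}$ the bracket in Eq. (12) exceeds the background by $g_{n0}^2/\gamma$. The ratio of peak to background is of order $\lambda^{-2}$, and positivity guarantees that no peak is missing. This establishes (ii). In 1D the peak lies $g_{nn}^2/2$ below the threshold and has full width $2g_{nn}\gamma$. On the open side the loss rises linearly in $q$, reaches a broad maximum at $q\simeq g_{nn}$, and then falls as $1/q$.

For symmetric confinement the first thresholds coincide. The combinations $|2,0\rangle\pm|0,2\rangle$ have

$$g_-=\frac{4\sqrt2}{\sqrt3R^*}\Big(8\ln\frac43-\frac94\Big),\qquad g_+=g_-+\frac{\sqrt2}{\sqrt3R^*}.\tag{13}$$

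The second combination, with coupling $g_-$, is the dark $\ell=2$ trimer. There is a single loss peak, at $\kappa=g_+$. Evaluating Eq. (11) gives its height as about $8.5\,(R^*/a_\perp)^2$ times the background.

We now make the confinement anisotropic, $\omega_{1,2}=\omega\mp\Delta\omega/2$. For $\Delta\omega\ll g_-^2$, the two channels have $G^{-1}=\kappa\mp\Delta\omega/\kappa$. This couples the two combinations. Eliminating the dark one replaces $G^{-1}-\tilde g$ in Eq. (12) by

$$\kappa-g_+-i\gamma-\frac{(\Delta\omega/\kappa)^2}{\kappa-g_-}.\tag{14}$$

The real part has a second zero near $\kappa=g_-$. A second peak therefore appears, with the same height as the first and with full width $2\gamma\Delta\omega^2/[g_-(g_+-g_-)^2]$. For $\Delta\omega\gg g_+^2$ the thresholds separate, and there is one peak below each of $E+E_B=2\omega_1$ and $E+E_B=2\omega_2$. The loss resonance thus splits according to the levels $(2,0)$ and $(0,2)$.

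The threshold positions follow from Eqs. (1) and (3) for any width. For $R^*,E\to0$ they are $1/a=F(2\omega_i)$. When $\omega_2$ is raised at fixed $\omega_1$, the integrand of Eq. (3) shows that $F(2\omega_1)$ decreases and $F(2\omega_2)$ increases. One edge therefore moves to larger $a$ and the other to smaller $a$, as observed [3]. These positions coincide with the harmonic limit of the inelastic CIRs [6]. The inelastic CIRs vanish in that limit, whereas the present features remain.

Additional resonances appear when $\omega_1$ is lowered further. The thresholds $(4,0),(6,0),\dots$ pass below $(0,2)$ at $\omega_1/\omega_2=1/2,1/3,\dots$. By Eq. (12), each carries its own edge and peak.

In 2D the modes of the weak direction have merged into a continuum, and the first threshold is $E+E_B=2\omega$. Using $1-t^2/12\le\sqrt{t/\sinh t}\le1$ in Eq. (3) gives $1.22<a_\perp F(2\omega)<1.24$. The edge thus lies at positive $a$ for every $R^*$. For a broad resonance it is close to the measured $a_\perp/a=1.19(3)$ [3]. Since $\rho_j=1/2$ in 2D, Eq. (12) gives a step of relative height

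$$\frac{g_{20}^2}{g_{00}^2}=\left[\frac{3\sqrt2\,(3^{-1/2}-\frac12)}{\int_0^1v^{1/3}(4-v)^{-1/2}\,dv}\right]^2\approx0.65 .$$

The step is rounded on the scale of the trimer binding energy, which is exponentially small because $\kappa\sim k_*e^{-\pi/g_{22}}$.

Finally we extend these features to arbitrary $R^*>0$, which is statement (iii). We fix a small $E>0$ and work in the totally symmetric sector, which dominates ultracold collisions. By unitarity and time reversal, the recombination probability summed over initial states is

$$\mathcal N=\sum_j\Big(1-\sum_{j'}|S_{j'j}|^2\Big),$$

where the sums run over all open atom-dimer channels. In the narrow limit, $\mathcal N$ equals $\alpha$ times a smooth positive factor. The matrix $S$ follows from the on-shell elements of $T=W+W\Lambda^{-1}T$.

We rotate the integration momenta, $k\to ke^{-i\theta}$, with small $\theta>0$ [18]. Then $Q\ne E$, so $W$ is compact relative to $h$ in the lowest channel too. Away from thresholds $\Lambda$ has no zero on the contour, because ${\rm Im}\,\Lambda<0$ for $k\neq0$. With one momentum on shell, the integral (4) still converges, since its decay rate tends to at least $E_B$ as $\theta\to0$. At fixed $E_B$,

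$$\Lambda(\epsilon)=F(\epsilon)-F(E_B)+R^*(\epsilon-E_B)$$

is linear in $R^*$, and the Born series converges for large $R^*$. The analytic Fredholm theorem states that the inverse of one minus an analytic family of compact operators is meromorphic if it exists at one point [17]. Hence $T$ is meromorphic in $R^*$ near the whole positive axis.

As $q\to0$, the pole of channel $n$ reaches the contour at $k=0$, where its kernels are analytic. The pole contributes to $\Lambda^{-1}$ a rank-one term proportional to $G(q)$, and the rest is analytic in $q^2$. Let $\hat T$ be calculated from the rest, normalized as in Eq. (11) with $R^*$ replaced by $\Lambda'(E_B)$. Then exactly

$$T_{jj'}=\hat T_{jj'}+\frac{\hat T_{jn}\hat T_{nj'}}{G^{-1}-\hat T_{nn}},\tag{15}$$

and $\hat T$ is meromorphic in $R^*$ by the same argument.

In 1D it follows that $\mathcal N=\mathcal N_0+cq+O(q^2)$ on the open side, which is a square-root edge in $a$ [19]. In 2D the values of $\mathcal N$ on the two sides, at equal $|q|$, differ by $c/\ln^2|q|$ to leading order. In both cases $c$ is meromorphic in $R^*$. For large $R^*$, Eq. (12) shows that $c$ is proportional to $g_{n0}^2/g_{nn}^2>0$, with interference corrections of relative order $\lambda$. For coinciding thresholds this ratio becomes the squared norm of the nonzero vector $g^{-1}g_{\cdot0}$. Thus $c$ does not vanish identically, and its zeros and poles form a discrete set.

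The same reasoning applies to the dark trimer. Its position $1/a_t$ is a simple isolated eigenvalue, so it is analytic in $R^*$. Interchanging the two transversal axes reverses $\Delta\omega$. The trimer with angular dependence $\cos2\phi$ is odd under this operation, and the open channels are even. The trimer therefore couples to them at first order in $\Delta\omega$ and is shifted at second order. Put $1/a-1/a_t=\delta\,\Delta\omega^2$ and eliminate the trimer from the equation for $T$. As $\Delta\omega\to0$ at fixed $\delta$, the single open atom-dimer channel has

$$S_{00}\to S_{\rm bg}+\frac{\beta}{\delta-\Sigma},$$

where $S_{\rm bg}$, $\beta$ and $\Sigma$ are meromorphic in $R^*$. This is a Fano profile [20]. By Eq. (14), $\mathcal N=1-|S_{00}|^2$ depends on $\delta$ for large $R^*$. It can therefore be independent of $\delta$ only on a discrete set of $R^*$, which completes (iii).

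To summarize, the single-resonance rule of harmonic confinement does not extend to three-body loss. Splitting, additional resonances and a 2D feature at positive scattering length all occur in a perfectly harmonic trap. For narrow Feshbach resonances we have obtained their positions, widths and heights.

The treatment has limits. It concerns three atoms and omits deep dimers and a background scattering length. For broad resonances we have established the existence and positions of the features but not their heights, and we have not located the exceptional values of $R^*$. The inelastic CIR is confirmed by a two-atom experiment [7], and we do not claim that the present mechanism dominates the data of Ref. [3]. The two can be told apart, because the three-body features are absent for isolated pairs and persist when the anharmonicity is removed.

---

[1] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998); T. Bergeman, M. G. Moore, and M. Olshanii, *ibid.* **91**, 163201 (2003).

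[2] D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A **64**, 012706 (2001).

[3] E. Haller *et al.*, Phys. Rev. Lett. **104**, 153203 (2010).

[4] S.-G. Peng, S. S. Bohloul, X.-J. Liu, H. Hu, and P. D. Drummond, Phys. Rev. A **82**, 063633 (2010); W. Zhang and P. Zhang, *ibid.* **83**, 053615 (2011).

[5] V. S. Melezhik and P. Schmelcher, arXiv:1107.2501.

[6] S. Sala, P.-I. Schneider, and A. Saenz, Phys. Rev. Lett. **109**, 073201 (2012); S.-G. Peng, H. Hu, X.-J. Liu, and P. D. Drummond, Phys. Rev. A **84**, 043619 (2011).

[7] S. Sala *et al.*, Phys. Rev. Lett. **110**, 203202 (2013).

[8] S. Sala and A. Saenz, arXiv:1509.05799; D. Capecchi *et al.*, arXiv:2209.12504; F. Revuelta and A. Saenz, arXiv:2611.19300.

[9] C. Mora, R. Egger, and A. O. Gogolin, Phys. Rev. A **71**, 052705 (2005).

[10] J. Levinsen, P. Massignan, and M. M. Parish, Phys. Rev. X **4**, 031020 (2014).

[11] L. Pricoupenko, arXiv:1803.07783; Y. Nishida, arXiv:1803.06759.

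[12] D. Blume, arXiv:1406.5522.

[13] N. P. Mehta, B. D. Esry, and C. H. Greene, arXiv:quant-ph/0703127.

[14] D. S. Petrov, Phys. Rev. Lett. **93**, 143201 (2004).

[15] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).

[16] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[17] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. I, Theorem VI.14, and Vol. IV, Sec. XIII.12.

[18] J. H. Hetherington and L. H. Schick, Phys. Rev. **137**, B935 (1965).

[19] E. P. Wigner, Phys. Rev. **73**, 1002 (1948).

[20] U. Fano, Phys. Rev. **124**, 1866 (1961).
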